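\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Exp}{\mathsf{Exp}}

\title{One Distinct Counter Suffices:\\
Elementary Sketches for Concave Sublinear Frequency Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen showed that every frequency statistic in the soft capping span, a class
that includes low moments and logarithms, has a composable sketch of size
$O(\epsilon^{-2}+\log\log n)$ with a well concentrated estimate of relative
error $\epsilon$. Her proof combines three data structures through an adaptive
cutoff. The later proof of Pettie and Wang goes through L\'evy processes.

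We show that independent coin flips and one ordinary distinct counter are
enough. For every function $f$ in the class and every $r>0$, the function $rf$
is within an additive $1$ of an \emph{unweighted} sum
$\sum_i(1-e^{-wt_i})$. This follows from $z-1<\lfloor z\rfloor\le z$, and the
sum is the expected number of distinct labels collected by a key of weight $w$.
We also analyze the counter, so that the proof rests only on basic probability
and the Chernoff bound.
\end{abstract}

\section{Introduction}

A data set $W$ is a finite multiset of \emph{elements} $(x,v)$, each with a key
$x$ and a positive value $v$. The \emph{weight} $w_x$ is the total value of the
elements with key $x$. We write $n$ for the number of distinct keys and
$S=\sum_x w_x$ for the total weight. Given a function $f$, the task is to
estimate
\[
 f(W)=\sum_x f(w_x)
\]
from a small sketch. The sketch should be \emph{composable}: however the
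elements are split into parts, the sketches of the parts determine the sketch
of the whole.

The model case is the distinct count $n$. The line of work from Flajolet and
Martin \cite{FM} to HyperLogLog \cite{DF,HLL}, with registers stored as offsets
\cite{KNW}, achieves normalized root mean squared error (NRMSE) $\epsilon$ with
$O(\epsilon^{-2}+\log\log n)$ bits, given random hash functions. Cohen
\cite{Cohen} extended this to the \emph{soft capping span}, which consists of
the finite-valued functions
\begin{equation}\label{span:eq}
 f(w)=\int_{(0,\infty)}(1-e^{-wt})\,a(dt),
 \qquad a\text{ a nonnegative measure}.
\end{equation}
Examples are the soft caps $T(1-e^{-w/T})$, the moments $w^p$ for $0<p<1$, and
$\ln(1+w)$. In the last two the measure $a$ has infinite mass near $0$.

As in \cite{Cohen}, random hash functions are shared and free, each element may
use fresh randomness, and size means the number of bits in the stored sketch.
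A bound in bits requires a scale for the data, and we choose units in which all
values are at least $1$. (If values are at least $v_0$, divide them by $v_0$ and
use $f(v_0w)$.) The size bounds in \cite{Cohen} also depend on the scale: one
component takes $\log\log S$ bits, and another assumes inputs between $1$ and
$\mathrm{poly}(n)$. Appendix~\ref{scale:sec} covers the case where no lower
bound on the values is known.

Here is Cohen's main theorem, with the concentration and size guarantees made
explicit. Implied constants are absolute unless marked with a subscript.

\begin{theorem}\label{main:thm}
Let $f\not\equiv0$ be of the form \eqref{span:eq} and let $0<\epsilon\le1$.
There is a composable sketch with an estimator $\widehat F$ such that for every
nonempty data set $W$, with $F=f(W)$:
\begin{enumerate}
\item[(i)] $\E[(\widehat F/F-1)^2]\le\epsilon^2$.
\item[(ii)] $\Pr[\,|\widehat F/F-1|\ge\delta\,]\le4\exp(-\delta^2/\epsilon^2)$
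for all $0<\delta\le1$.
\item[(iii)] For all $u\ge0$, with probability at least $1-2e^{-u}$ the size is
$O(\epsilon^{-2}+\log\log(4+S)+u)$.
\end{enumerate}
In particular, when $S\le\mathrm{poly}(n)$ the expected size is
$O(\epsilon^{-2}+\log\log n)$. Neither $n$ nor $S$ needs to be known in advance.
\end{theorem}

Cohen's proof makes a fixed number of copies of each key and gives them
identically distributed random weights of mean $f(w_x)$. These weights can have
infinite variance, so the integral \eqref{span:eq} is split at a cutoff. One
part is estimated by a weighted (``max-distinct'') sketch and the other by a sum
sketch. The right cutoff depends on the data, and a third structure holds some
keys aside until it is determined. Cohen and Geri \cite{CG} use the same
architecture for sampling. Recent work in other streaming models combines a sum
sketch with several distinct counters \cite{CGNS}, or applies truncation and the
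trapezoidal rule to many distinct counts \cite{BCGK}.

The simplest earlier proof we know is due to Pettie and Wang \cite{PW1,PW2}.
They invoke the L\'evy--Khintchine theorem to obtain a nonnegative L\'evy process
with Laplace exponent $f$. Its passage times, or their quantile functions, give
each key a rank that is exponential with rate $f(w_x)$. With these ranks they
emulate Poissonized HyperLogLog and inherit its analysis. Their method also
yields exact sampling, which we do not pursue.

\subsection*{Contributions overview and organization}

We prove Theorem~\ref{main:thm} with the following sketch. Cut the measure $a$,
from the right, into pieces of equal mass $1/r$, at points
$t_1\ge t_2\ge\cdots$. An element $(x,v)$ outputs each pair $(x,i)$
independently with probability $1-e^{-vt_i}$. Count the distinct pairs
approximately and divide by $r$.

The exact count is a sum of independent indicators, so it is concentrated
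whatever $a$ is. Infinite mass near $0$ only makes the list of thresholds
infinite, and the expected count stays finite. Thus there are no weights, no
cutoff, no auxiliary sketches and no L\'evy process. The counter is a black box
that knows nothing about $f$.

Mapping elements to output keys by such coins is Cohen's idea; with all
thresholds equal, our mapping is her mapping for a single soft cap. For one key,
the count is the number of occupied urns in Karlin's Poissonized infinite urn
scheme, whose mean and variance are classical \cite{Karlin,GHP}. Inverting the
tail of $a$ is familiar from the series representation of Ferguson and Klass
\cite{FK}. What is new, to our knowledge, is the use of fixed equal-mass
thresholds to reduce the entire class to one unweighted distinct count.

Section~\ref{span:sec} constructs the thresholds and Section~\ref{measure:sec}
analyzes the mapping. Their two lemmas are the whole reduction.
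Section~\ref{sketch:sec} analyzes a known distinct counter, the step for which
the earlier proofs appeal to the literature, and concludes the theorem.
Section~\ref{hard:sec} derives the extension to hard caps. Cohen's
multi-objective sketch is a separate result and is not treated here.

\section{Thresholds for the soft capping span}\label{span:sec}

Let $A(y)=a([y,\infty))$ for $y>0$. This is finite, because
$(1-e^{-y})A(y)\le f(1)$. Hence $A$ is nonincreasing, is left-continuous, and
tends to $0$ at infinity. Fix $r>0$ and, for $i=1,2,\dots$, define
\begin{equation}\label{thresh:eq}
 t_i=\max\{y>0: rA(y)\ge i\},
\end{equation}
with $t_i=0$ if the set is empty. Table~\ref{thresh:tab} gives examples.

\begin{lemma}\label{floor:lem}
For every $w>0$,
\[
 rf(w)-1\;\le\;\sum_{i\ge1}(1-e^{-wt_i})\;\le\;rf(w).
\]
\end{lemma}
\begin{proof}
Let $Y\sim\Exp[w]$ be exponential with rate $w$, so that
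$\Pr[Y\le t]=1-e^{-wt}$. By \eqref{thresh:eq}, $Y\le t_i$ holds exactly when
$i\le rA(Y)$. Exchanging the expectation with the sum and with the integral
gives
\[
 \sum_{i\ge1}\Pr[Y\le t_i]=\E\lfloor rA(Y)\rfloor,
 \qquad
 rf(w)=r\int\Pr[Y\le t]\,a(dt)=\E[rA(Y)].
\]
Now use $z-1<\lfloor z\rfloor\le z$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Thresholds of basic functions.}\label{thresh:tab}
\medskip
\begin{tabular}{lll}
\toprule
$f(w)$ & $A(y)$ & $t_i$\\
\midrule
$T(1-e^{-w/T})$ & $T$ if $y\le1/T$, else $0$ & $1/T$ if $i\le rT$, else $0$\\
$w^p$, $0<p<1$ & $y^{-p}/\Gamma(1-p)$ & $\bigl(r/(i\,\Gamma(1-p))\bigr)^{1/p}$\\
$\sqrt w$ & $1/\sqrt{\pi y}$ & $r^2/(\pi i^2)$\\
$\ln(1+w)$ & $E_1(y)=\int_y^\infty e^{-t}\,dt/t$ & $E_1^{-1}(i/r)$\\
\bottomrule
\end{tabular}
\end{table}

\section{A single distinct-count measurement}\label{measure:sec}

Scale $f$ so that $f(1)=1$. Since $f$ is nondecreasing and concave with
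$f(0)=0$, we have $1\le f(w)\le w$ for $w\ge1$. Therefore
\begin{equation}\label{range:eq}
 1\le n\le F\le S.
\end{equation}
Fix an integer $k\ge4$ and take the thresholds \eqref{thresh:eq} with $r=k$.
Each element is processed by Algorithm~\ref{map:alg}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Output keys of an element}\label{map:alg}
\KwIn{An element $(x,v)$}
\ForEach{$i\ge1$}{with probability $1-e^{-vt_i}$, using a fresh coin, output the
key $(x,i)$\;}
\end{algorithm}

By Lemma~\ref{floor:lem}, the element has at most $kf(v)$ outputs in
expectation. Appendix~\ref{process:sec} generates them with one random draw per
output, plus one. Our measurement is the number $D$ of distinct output keys over
all elements of $W$.

\begin{lemma}\label{measure:lem}
The ratio $P=D/(kF)$ satisfies $\E[(P-1)^2]\le2/k$ and
\[
 \Pr[\,|P-1|\ge\delta\,]\le2\exp(-k\delta^2/24)\qquad(0<\delta\le1).
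\]
\end{lemma}
\begin{proof}
The pair $(x,i)$ is never output with probability
$\prod_v e^{-vt_i}=e^{-w_xt_i}$, where the product is over the elements $(x,v)$
with key $x$. Different pairs use different coins. So $D$ is a sum of
independent indicators, with mean $\mu=\sum_x\sum_i(1-e^{-w_xt_i})$. By
Lemma~\ref{floor:lem} and \eqref{range:eq},
\[
 kF-F\;\le\;kF-n\;\le\;\mu\;\le\;kF .
\]
Since $\Var[D]\le\mu$, we get $\E[(P-1)^2]\le1/(kF)+1/k^2\le2/k$.

The claimed tail bound exceeds $1$ when $\delta<2/k$. When $\delta\ge2/k$, the
event $|P-1|\ge\delta$ implies $|D-\mu|\ge\delta kF-F\ge\delta\mu/2$. Now apply
the Chernoff bound $\Pr[|D-\mu|\ge\theta\mu]\le2e^{-\theta^2\mu/3}$, valid for
$0<\theta\le1$, with $\theta=\delta/2$ and $\mu\ge k/2$. (That bound uses only
$\E[e^{sD}]\le\exp(\mu(e^s-1))$, so it holds for countably many indicators.)
\end{proof}

\section{Sketching the measurement}\label{sketch:sec}

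\subsection{A distinct counter}

Any composable distinct counter with the guarantees of Lemma~\ref{counter:lem}
can be applied to the output keys. For completeness we analyze one: the randomly
shifted variant of LogLog \cite{DF} due to {\L}ukasiewicz and Uzna\'nski
\cite{LU}. The estimator and the first step of the proof below are theirs, and
storing offsets is standard \cite{KNW,Cohen}.

For $j=1,\dots,k$, the hash function supplies a uniform shift $U_j\in[0,1)$ and
a rank $h_j(z)\sim\Exp[1]$ for every output key $z$, all independent. Let $Z_j$
be the least rank $h_j(z)$ among the keys seen. We store only the integers
\[
 R_j=\lfloor U_j-\ln Z_j\rfloor=\max_z\,\lfloor U_j-\ln h_j(z)\rfloor .
\]
Updates and merges are coordinatewise maxima, so the counter is composable. An
empty counter is marked by one bit and has estimate $0$. After $\lambda\ge1$
distinct keys, the $Z_j$ are independent $\Exp[\lambda]$ variables, and the
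estimate is
\[
 \widehat\lambda=\exp\Bigl(\frac12-\gamma+\frac1k\sum_{j=1}^k(R_j-U_j)\Bigr),
\]
where $\gamma$ is Euler's constant.

\begin{lemma}\label{counter:lem}
Let $\lambda>0$, and let $Z_1,\dots,Z_k\sim\Exp[\lambda]$ be independent of each
other and of the shifts. Then $Q=\widehat\lambda/\lambda$ satisfies
$\E[(Q-1)^2]=O(1/k)$ and
\[
 \Pr[\,|Q-1|\ge\delta\,]\le2\exp(-\Omega(k\delta^2))\qquad(0<\delta\le1).
\]
The registers have an encoding, not depending on $\lambda$, that for every
$u\ge0$ takes $O(k+\log(2+|\ln\lambda|)+u)$ bits with probability at least
$1-e^{-u}$.
\end{lemma}
\begin{proof}
The fractional part $V_j$ of $U_j-\ln Z_j$ is uniform on $[0,1)$ for every value
of $Z_j$. Hence the variables
\[
 G_j=R_j-U_j-\ln\lambda=-\ln(\lambda Z_j)-V_j
\]
are independent copies of a variable $G$ whose law does not depend on $\lambda$.
Its mean is $\gamma-\frac12$. Its moment generating function is finite for
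$s<1$, because $\E[(\lambda Z_j)^{-s}]=\Gamma(1-s)$. By Taylor's theorem there
is an absolute constant $C\ge1$ with $\ln\E[e^{s(G-\E G)}]\le Cs^2$ for
$|s|\le\frac12$. As $\ln Q$ is the average of the $G_j-\E G$,
\[
 \E[Q^s]\le\exp(Cs^2/k)\qquad(|s|\le k/2).
\]
Jensen's inequality gives $\E[Q]\ge1$, so
$\E[(Q-1)^2]\le\E[Q^2]-1\le e^{4C/k}-1=O(1/k)$. If $|Q-1|\ge\delta$ then
$|\ln Q|\ge\delta/2$. By Markov's inequality with $s=\pm k\delta/(4C)$, this has
probability at most $2\exp(-k\delta^2/(16C))$.

Write $R_1$ in self-delimiting binary and each $R_j-R_{j-1}$ in unary, with
signs. We have $|R_1|\le|\ln\lambda|+|G_1|+1$ and
$|R_j-R_{j-1}|\le|G_j|+|G_{j-1}|+1$. So the length is
$O(k+\log(2+|\ln\lambda|)+\sum_j|G_j|)$. With $B=\E[e^{|G|/2}]<\infty$, Markov's
inequality gives $\sum_j|G_j|\le2k\ln B+2u$ with probability at least
$1-e^{-u}$.
\end{proof}

\subsection{The approximate measurement}

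\begin{proof}[Proof of Theorem~\ref{main:thm}]
Feed the outputs of Algorithm~\ref{map:alg} to the counter, and return its
estimate divided by $k$. Elements are mapped separately, so the sketch is
composable. The counter's randomness is independent of the coins. Conditioned on
the coins, Lemma~\ref{counter:lem} therefore applies with $\lambda=D$; if $D=0$,
put $Q=1$. Then $\widehat F/F=PQ$.

Write $PQ-1=P(Q-1)+(P-1)$. Conditioning on the coins in the first term, and
using Lemma~\ref{measure:lem},
\[
 \E[(PQ-1)^2]\le2\,\E[P^2]\cdot O(1/k)+2\,\E[(P-1)^2]=O(1/k).
\]
If $|PQ-1|\ge\delta$, then $|P-1|\ge\delta/3$ or $|Q-1|\ge\delta/3$. This has
probability at most $4\exp(-\Omega(k\delta^2))$. Taking
$k=\lceil C'\epsilon^{-2}\rceil$ for a large absolute constant $C'$ gives (i)
and (ii).

Finally, $\E[D]\le kF\le kS$, so $D\le kSe^u$ with probability at least
$1-e^{-u}$. Together with the size bound of Lemma~\ref{counter:lem}, this gives
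(iii).
\end{proof}

\section{The hard capping span}\label{hard:sec}

Cohen also treats the concave sublinear functions
\begin{equation}\label{hard:eq}
 f(w)=\beta w+\int_{(0,\infty)}\min\{T,w\}\,b(dT),
\end{equation}
where $\beta\ge0$ and $b$ is a nonnegative measure. She approximates
$\min\{1,w\}$ within $12\%$ by a numerically fitted signed combination of soft
caps, and integrates against $b$. We follow her reduction and replace the fit by
the Weierstrass approximation theorem. Any fixed error can then take the place
of $12\%$, though the constants are no longer explicit.

\begin{corollary}
Let $f\not\equiv0$ be a finite-valued function of the form \eqref{hard:eq}, and
let $0<\eta,\epsilon\le1$. There is a composable sketch of expected size
$O_\eta(\epsilon^{-2}+\log\log(4+S))$ that estimates $f(W)$ with NRMSE at most
$\eta+\epsilon$.
\end{corollary}
\begin{proof}
The function $\varphi(z)=\min\{1,-\ln z\}/(1-z)$ extends continuously to $[0,1]$
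and is at least $1$. Choose a polynomial $p$ with
$|p-\varphi|\le\eta\le\eta\varphi$ on $[0,1]$. The polynomial $(1-z)p(z)$
vanishes at $1$, so it can be written as $\sum_{j=1}^dc_j(1-z^j)$. Substituting
$z=e^{-w/T}$ and multiplying by $T$ gives
\[
 \Bigl|\sum_{j=1}^dc_j\,T(1-e^{-jw/T})-\min\{T,w\}\Bigr|\le\eta\min\{T,w\}.
\]
Put $c_0=1$, $f_0(w)=\beta w$, and $f_j(w)=\int T(1-e^{-jw/T})\,b(dT)$ for
$j\ge1$. Then $|\sum_{j=0}^dc_jf_j-f|\le\eta f$. Also $f_0\le f$, and
$f_j\le jf$ for $j\ge1$.

Let $\rho=1+\sum_{j\ge1}j|c_j|$, and estimate each nonzero $f_j(W)$ with NRMSE
$\epsilon/\rho$. For $j\ge1$, use Theorem~\ref{main:thm}. For $j=0$, let each
element $(x,v)$ output $\lfloor kv\rfloor$ keys of its own, with freshly drawn
ranks. The distinct count then lies in $[kS-S,kS]$, so the proof of
Theorem~\ref{main:thm} applies with $F=S$. Combine the estimates with the
coefficients $c_j$. By the triangle inequality in $L^2$, the root mean squared
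error is at most $(\eta+\epsilon)f(W)$.
\end{proof}

\section{Conclusion}

Every statistic in the soft capping span can be sketched by placing a memoryless
randomized map in front of an unmodified distinct counter. The function enters
only through a list of thresholds. Our aim has been a simple proof of the size
and accuracy guarantees, and we claim no gain in update time. An element of
value $v$ produces $O(\epsilon^{-2}f(v)/f(1))$ output keys in expectation. This
is $O(\epsilon^{-2})$ for unit values, but for large values it can exceed the
$O(\epsilon^{-2.5})$ outputs of Cohen's mapping.

\appendix

\section{Finite element processing}\label{process:sec}

Algorithm~\ref{map:alg} is stated with infinitely many coins, but we can skip
from one success to the next. Lemma~\ref{floor:lem} gives
$\sum_i(1-e^{-t_i})<\infty$, so the tail sums $\sigma_i=\sum_{j>i}t_j$ are
finite. To process $(x,v)$, start at $i=0$ and repeat the following. Draw a
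fresh $Y\sim\Exp[v]$. If $Y\ge\sigma_i$, stop. Otherwise find the least $m>i$
with $\sigma_i-\sigma_m>Y$, output $(x,m)$, and set $i=m$.

From position $i$, the indices $i+1,\dots,m$ are all skipped with probability
$\Pr[Y\ge\sigma_i-\sigma_m]=\prod_{j=i+1}^me^{-vt_j}$. So the output has the
same law as in Algorithm~\ref{map:alg}. The expected number of draws is at most
$kf(v)+1$.

\section{Extension: Values of unknown scale}\label{scale:sec}

The grid spacing $1/r$ was chosen to be small compared with $f$ at the smallest
possible value. If no lower bound on the values is known, the grid can be
replaced by Poisson points. This recovers the exactly exponential ranks of
Pettie and Wang \cite{PW1,PW2}, by way of the representation in \cite{FK}. It is
not used above, and we make no claim about its running time.

For real $s>0$ let $t(s)=\max\{y>0:A(y)\ge s\}$, or $0$ if the set is empty. As
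in Lemma~\ref{floor:lem}, but with no rounding,
\[
 \int_0^\infty(1-e^{-wt(s)})\,ds=\E[A(Y)]=f(w),\qquad Y\sim\Exp[w].
\]
For each key $x$ and register $j$, let the hash function supply an independent
Poisson process of points $(s,h)\in(0,\infty)^2$ with unit intensity. An element
$(x,v)$ keeps each of these points independently with probability
$1-e^{-vt(s)}$, and offers the least kept $h$ to register $j$ as a rank.

Independent thinning of a Poisson process gives a Poisson process whose
intensity is multiplied by the retention probability \cite[Chapter~5]{Kingman}.
A point of key $x$ is kept by some element with probability $1-e^{-w_xt(s)}$.
Hence the number of kept points for register $j$ with $h\le z$, over all keys,
is Poisson with mean $zF$. The least ranks $Z_j$ are therefore independent
$\Exp[F]$ variables. Lemma~\ref{counter:lem} with $\lambda=F$ and
$k=\Theta(\epsilon^{-2})$ now gives (i) and (ii) of Theorem~\ref{main:thm} for
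arbitrary positive values. The size is $O(\epsilon^{-2}+\log(2+|\ln F|)+u)$ with
probability at least $1-e^{-u}$.

\end{document}
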